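\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Cb}{\mathcal C}
\newcommand{\pa}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\md}{\mathfrak d}
\newcommand{\bs}{\boldsymbol}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\res}{\operatorname{res}}
\allowdisplaybreaks

\title{Locality in the P\"oppe algebra and the classification\\ of Hankel linearisable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

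\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a series in Hankel scattering data to be a non-commutative differential polynomial in the field reconstructed from that data. Malham proved that each odd single letter in the P\"oppe algebra of compositions has a P\"oppe polynomial expansion, which linearises the non-commutative potential Korteweg--de Vries hierarchy. He asked which other elements have one. We show that they are exactly the elements of Stembridge's peak algebra, so that in weight $n$ they form a space of Fibonacci dimension. The expansions are unique, explicitly computable and integral. We obtain corresponding criteria for the modified Korteweg--de Vries, nonlinear Schr\"odinger and Kadomtsev--Petviashvili settings. We then prove a converse to the linearisation theorems. For every matrix size, we find all power series $F$ and all linear constant coefficient evolutions of a Hankel operator $P$ for which the kernel of $F(P)$ satisfies a local evolution equation. Up to constant conjugation, the only nonlinear equations that occur are those of the potential and modified Korteweg--de Vries hierarchies. For block off-diagonal data with a dispersive scalar evolution on each block, they are those of the nonlinear Schr\"odinger hierarchy.
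\end{abstract}

\section{Introduction}\label{sec:intro}
We determine which expressions in Hankel scattering data are local, and which evolution equations are linearised by taking a function of the scattering operator. An expression is local if it can be written in terms of the reconstructed field and its derivatives, with no integrals.

The setting is as follows. Let $P$ be the Hankel operator on the negative half-line with matrix kernel $p(y+z+x)$, and put $\pa=\pa_x$, $P_a=\pa^aP$ and $U=(\id-P)^{-1}$. Write $[X]$ for the kernel of an operator $X$ at $y=z=0$. The Marchenko equation $P=G(\id-P)$ produces the field $g=[PU]$. Malham~\cite{M} encodes the kernel $[UP_{a_1}U\cdots UP_{a_k}U]$ by the composition $a_1\cdots a_k$. The matrix product of kernels then becomes the \emph{P\"oppe product}
\begin{equation}\label{eq:poppe}
(ua)*(bu')=u(a+1)bu'+ua(b+1)u'+2\cdot ua1bu',
\end{equation}
where $a,b$ are letters and $u,u'$ are possibly empty compositions. The span of the non-empty compositions with this product is the P\"oppe algebra $\R\la\Cb\ra_*$. The derivative $\pa^ng$ is encoded by the \emph{signature expansion}
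\[
\bs n=\sum_{a_1+\cdots+a_k=n}\frac{n!}{a_1!\cdots a_k!}\cdot a_1\cdots a_k .
\]
We call any linear combination of products $\bs{a_1}*\cdots*\bs{a_k}$ a \emph{P\"oppe polynomial}. The main theorem of \cite{M} says that every odd single letter $n$ is a P\"oppe polynomial in exactly one way. If $\pa_tp=\pa^np$, that letter encodes $\pa_tg$, and the expansion is the $n$th non-commutative potential Korteweg--de Vries (KdV) equation.

Blower and Malham have since treated the nonlinear Schr\"odinger (NLS) and modified KdV hierarchy~\cite{BM1} and the Kadomtsev--Petviashvili (KP) hierarchy~\cite{BM2,BM3}. Each of these works fixes a Marchenko equation and a family of dispersion relations, and proves that the resulting flows close up. Two questions remain. What are all the local elements? This is the first problem in the conclusion of \cite{M}. And could another Marchenko equation, or another dispersion relation, produce further local equations? We answer both.

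Our method is to expand the resolvents and replace $[P_{a_1}\cdots P_{a_N}]$ by the monomial $\ka_1^{a_1}\cdots\ka_N^{a_N}$. An expression becomes a sequence of polynomials $f_N(\ka_1,\ldots,\ka_N)$. We prove that locality is governed by the cancellation property
\[
f_N(\ldots,s,-s,\ldots)=f_{N-2}(\ldots,\ldots).
\]
For instance, the letter $n$ becomes the power sum $\ka_1^n+\cdots+\ka_N^n$, which has this property exactly when $n$ is odd.

Several of our tools come from earlier work. The operator method is due to P\"oppe~\cite{P}, and was developed in the non-commutative case by Doikou, Malham and Stylianidis~\cite{DMS}. Expansions with rational symbols go back to Rosales~\cite{R} and Okhuma and Wadati~\cite{OW}. The work closest to our set-up is that of Dimakis and M\"uller-Hoissen~\cite{DMH}. They recognised quasi-symmetric functions in the KP expansion, introduced the corresponding product, and derived the KP equations as identities. Cancellation properties characterise supersymmetric polynomials (Stembridge~\cite{S1}) and Schur $Q$-polynomials (Pragacz~\cite{Pr}). Ours is an ordered version, and it resembles the residue axiom for form factors; see Babelon, Bernard and Smirnov~\cite{BBS}. Divisibility of symbols is the basic tool in the classification of equations with higher symmetries; see Sanders and Wang~\cite{SW}, Olver and Wang~\cite{OWa} and Mikhailov and Novikov~\cite{MN}. Our classification starts from the linearising transformation instead. Matrix dispersion relations, which generally lead to equations containing integrals of the field, were studied by Calogero and Degasperis~\cite{CD}. Closed formulae for the matrix KdV flows themselves are known; see Avramidi and Schimming~\cite{AS}.

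In summary, we:
\begin{enumerate}
\item[(i)] Characterise all local Hankel series, for both the KdV and the modified KdV field (Theorem~\ref{thm:main}). The existence and uniqueness of the flows in \cite{M,BM1} follow as special cases;
\item[(ii)] Identify the P\"oppe polynomials with the peak algebra and compute their expansions (Theorem~\ref{thm:peak} and Proposition~\ref{prop:riccati}). We also settle the third problem of \cite{M}, on changing the coefficient $2$ in \eqref{eq:poppe} (Proposition~\ref{prop:deform});
\item[(iii)] Classify the local equations linearised by an ansatz $[F(P)]$, for each matrix size including the scalar case (Theorem~\ref{thm:class});
\item[(iv)] Characterise all local series in the semi-additive setting of the KP hierarchy (Theorem~\ref{thm:KP}).
\end{enumerate}

Section~\ref{sec:symbols} sets up the symbol algebra. Sections~\ref{sec:locality}--\ref{sec:KP} establish (i)--(iv) in turn, and Section~\ref{sec:conclusion} records what is left open. We work over $\R$, and all statements and proofs hold equally over $\mathbb C$.

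\section{Hankel series and the symbol algebra}\label{sec:symbols}
By \emph{data} we mean a smooth function $p\colon\R\to M_m(\R)$ which, with all its derivatives, decays faster than any power as $x\to-\infty$. The operator $P_a$ has kernel $p^{(a)}(y+z+x)$ and is Hilbert--Schmidt on $L^2((-\infty,0];\R^m)$. Integrating $\pa_\xi\bigl(p^{(a)}(y+\xi+x)\,p^{(b)}(\xi+z+x)\bigr)$ over $\xi\leqslant0$ gives P\"oppe's rule
\begin{equation}\label{eq:rule}
[XP_a]\,[P_bY]=[X(P_{a+1}P_b+P_aP_{b+1})Y],
\end{equation}
where $X$ and $Y$ are possibly empty products of operators $P_c$.

\begin{definition}[Symbol algebra]
Let $\Ab=\prod_{N\geqslant1}\R[\ka_1,\ldots,\ka_N]$. We call $f_N$ the component of \emph{order} $N$ of $f\in\Ab$, and set $f_0=0$. In order $N$ we write
\[
K=\ka_1+\cdots+\ka_N,\qquad \Lambda_N=\prod_{i=1}^{N-1}(\ka_i+\ka_{i+1}).
\]
We equip $\Ab$ with the associative product
\begin{equation}\label{eq:star}
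(f*h)_N=\sum_{i=1}^{N-1}f_i(\ka_1,\ldots,\ka_i)\,(\ka_i+\ka_{i+1})\,h_{N-i}(\ka_{i+1},\ldots,\ka_N)
\end{equation}
and the derivation $(\md f)_N=Kf_N$. We refer to the terms of \eqref{eq:star} as \emph{cuts}. Set $\la\ka_1^{a_1}\cdots\ka_N^{a_N}\ra=[P_{a_1}\cdots P_{a_N}]$ in order $N$, and extend linearly. The \emph{Hankel series} with \emph{symbol} $f$ is $\la f\ra=\sum_N\la f_N\ra$, a formal series graded by degree in $p$.
\end{definition}

\begin{lemma}[Symbol calculus]\label{lem:calc}
We have $\la f*h\ra=\la f\ra\la h\ra$ and $\la\md f\ra=\pa\la f\ra$. If $\pa_tp=d(\pa)p$ for a scalar polynomial $d$, then $\pa_t$ multiplies $f_N$ by $\sum_id(\ka_i)$. If $\la f\ra=0$ for all data of all sizes $m$, then $f=0$.
\end{lemma}
\begin{proof}
The first assertions follow from \eqref{eq:rule} and the Leibniz rule. For an \emph{exponential sum} $p=\sum_jA_j\mathrm e^{k_jx}$ with all $k_j>0$, direct integration gives
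\begin{equation}\label{eq:exp}
\la f_N\ra=\sum_{j_1,\ldots,j_N}\frac{f_N}{\Lambda_N}(k_{j_1},\ldots,k_{j_N})\,A_{j_1}\cdots A_{j_N}\,\mathrm e^{(k_{j_1}+\cdots+k_{j_N})x}.
\end{equation}
Take $m=N+1$, and for $1\leqslant j\leqslant N$ let $A_j$ be the matrix unit in position $(j,j+1)$. At $x=0$ the $(1,N+1)$ entry of \eqref{eq:exp} is $(f_N/\Lambda_N)(k_1,\ldots,k_N)$. This proves the last assertion.
\end{proof}

Expanding each $U$ as a geometric series shows that $g$ has symbol $(1,1,\ldots)$, and that the composition $w=a_1\cdots a_k$ has as its symbol the monomial quasi-symmetric function
\[
M_w=\sum_{i_1<\cdots<i_k}\ka_{i_1}^{a_1}\cdots\ka_{i_k}^{a_k}.
\]

\begin{lemma}[Embedding the P\"oppe algebra]\label{lem:embed}
The linear map $w\mapsto M_w$ is an injective homomorphism $\R\la\Cb\ra_*\to\Ab$. It sends $\bs n$ to $K^n$.
\end{lemma}
\begin{proof}
In order $k$, the monomial $\ka_1^{a_1}\cdots\ka_k^{a_k}$ with all $a_i\geqslant1$ occurs only in $M_{a_1\cdots a_k}$. This gives injectivity. In $M_{ua}*M_{bu'}$, suppose the letters $a$ and $b$ occupy positions $r<r'$. The cuts between them contribute
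\[
\sum_{i=r}^{r'-1}(\ka_i+\ka_{i+1})=\ka_r+\ka_{r'}+2\sum_{r<j<r'}\ka_j,
\]
which gives the three terms of \eqref{eq:poppe}. The last assertion is the multinomial theorem.
\end{proof}

We identify $\R\la\Cb\ra_*$ with its image. We also need the modified KdV field $v=[P(\id-P^2)^{-1}]$. Its symbol $\bs v$ equals $1$ in odd orders and $0$ in even orders.

\begin{remark}[From series to functions]
A finite identity between kernels of products of the $P_a$ and resolvents $(\id-cP)^{-1}$ holds for actual data as soon as it holds for symbols. Indeed, replace $p$ by $\epsilon p$. Each kernel is a finite sum of terms $[P_a]$ and $[P_aBP_b]$, with $B$ a product of such bounded operators. Since $P$ is compact, both sides are meromorphic in $\epsilon\in\mathbb C$, and their Taylor series at $0$ agree. They therefore agree wherever the resolvents exist.
\end{remark}

\section{Cancellation and locality}\label{sec:locality}
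Given a family of elements of $\Ab$, a \emph{series} in that family is a linear combination of $*$-products of its members, with finitely many $k$-factor terms for each $k\geqslant1$. A $k$-factor product vanishes in orders below $k$, so a series defines an element of $\Ab$. By Lemma~\ref{lem:calc}, a symbol $f$ is a series in the $\md^a\bs v$ exactly when $\la f\ra$ is given, for all matrix sizes, by one non-commutative series in $v,\pa v,\ldots$. The same holds for the $\bs a$ and $\pa g,\pa^2g,\ldots$.

\begin{definition}[Cancellation and deletion]
For a list $X$ of variables write $f(X)=f_{|X|}(X)$. We consider the following conditions on $f\in\Ab$, each imposed for all possibly empty lists $X$ and $Y$:
\begin{align}
f(X,s,-s,Y)&=f(X,Y),\tag{C}\\
f(X,0,Y)&=f(X,Y).\tag{Z}
\end{align}
\end{definition}

\begin{example}[Third order]
The letter $3$ has symbol $\sum_i\ka_i^3$. The difference $3-\bs3$ vanishes in order one, and in order two it is
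\[
\ka_1^3+\ka_2^3-(\ka_1+\ka_2)^3=-3\,\ka_1(\ka_1+\ka_2)\ka_2 .
\]
Conditions (C) and (Z) force the three linear factors. This component agrees with that of $-3\cdot\bs1*\bs1$. The remainder $3-\bs3+3\cdot\bs1*\bs1$ therefore starts in order at least three, where its first non-zero component would need at least five linear factors. Its degree is three, so it is zero. This is the potential KdV equation.
\end{example}

\begin{theorem}[Main result: locality]\label{thm:main}
Let $f\in\Ab$.
\begin{enumerate}
\item[(a)] $f$ is a series in $\md^a\bs v$, $a\geqslant0$, if and only if it satisfies \textup{(C)}.
\item[(b)] $f$ is a series in the signature expansions $\bs a$, $a\geqslant1$, if and only if it satisfies \textup{(C)} and \textup{(Z)}.
\end{enumerate}
In both cases the coefficients of the series are unique. They are integers if every $f_N$ has integer coefficients. If $\deg f_N\leqslant n$ for all $N$, the series is finite, and contains only products whose indices satisfy $a_1+\cdots+a_k+k-1\leqslant n$.
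\end{theorem}
\begin{proof}
\emph{Necessity.} The symbols $\md^a\bs v=K^a\bs v$ satisfy (C), and the symbols $K^a$ with $a\geqslant1$ satisfy (C) and (Z). It remains to show that each condition is preserved by $*$.

Let $f$ and $h$ satisfy (C), and consider $(f*h)(X,s,-s,Y)$. The cut between $s$ and $-s$ contributes zero. Each cut strictly inside $X$ or $Y$ gives the corresponding term of $(f*h)(X,Y)$. If $X$ ends in $x$ and $Y$ begins with $y$, the two remaining cuts give
\[
f(X)(x+s)h(Y)+f(X)(y-s)h(Y)=f(X)(x+y)h(Y),
\]
which is the one remaining term of $(f*h)(X,Y)$. If $X$ or $Y$ is empty, then each of these two cuts is either absent or contains a factor $f_0=0$ or $h_0=0$. Thus $f*h$ satisfies (C). The argument for (Z) is the same, with $x+0$ and $0+y$ as the factors at the two adjacent cuts.

\emph{Sufficiency.} Suppose $f$ satisfies (C) and vanishes in orders below $k$. Then $f_k$ vanishes on every hyperplane $\ka_i+\ka_{i+1}=0$, so
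\begin{equation}\label{eq:lead}
f_k=\Lambda_k\sum c_{a_1\cdots a_k}\,\ka_1^{a_1}\cdots\ka_k^{a_k}.
\end{equation}
If (Z) also holds, $f_k$ vanishes on each hyperplane $\ka_i=0$, and only terms with all $a_i\geqslant1$ occur. Both $\md^{a_1}\bs v*\cdots*\md^{a_k}\bs v$ and $\bs{a_1}*\cdots*\bs{a_k}$ vanish in orders below $k$, and in order $k$ they equal $\Lambda_k\ka_1^{a_1}\cdots\ka_k^{a_k}$. Subtract from $f$ the combination of the appropriate products with coefficients $c_{a_1\cdots a_k}$. The remainder satisfies the same conditions as $f$ and vanishes in orders up to $k$. Doing this for $k=1,2,\ldots$ produces the series.

\emph{The coefficients.} The order $k$ components of distinct $k$-factor products are linearly independent. Considering the least $k$ with a non-zero coefficient gives uniqueness. If $f_k$ is integral, then so is its quotient by the primitive polynomial $\Lambda_k$, and the remainder is again integral. Finally, each subtracted product is homogeneous of degree $a_1+\cdots+a_k+k-1$ in every order. A bound $n$ on the degrees therefore passes to the remainder, and by \eqref{eq:lead} nothing remains once $k>n+1$.
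\end{proof}

\begin{remark}[Miura map]
From \eqref{eq:star} we have $\bs1=\md\bs v+\bs v*\bs v$, which is the Miura relation $\pa g=\pa v+v^2$. Thus (Z) picks out the differential polynomials in $v$ that factor through the Miura map.
\end{remark}

We now recover the known flows, which we need in Section~\ref{sec:class}. Data is \emph{off-diagonal} if $p=\left(\begin{smallmatrix}0&p_\beta\\p_\alpha&0\end{smallmatrix}\right)$, with blocks that may be rectangular.

\begin{corollary}[The hierarchies of \cite{M,BM1}]\label{cor:flows}
Let $d$ be a scalar polynomial and $\phi$ a constant. In each case below the stated field satisfies an evolution equation that is polynomial in the field and its derivatives:
\begin{enumerate}
\item[(a)] $[P(\id-\phi P)^{-1}]$, when $\pa_tp=d(\pa)p$ and $d$ is odd;
\item[(b)] $[P(\id-\phi P^2)^{-1}]$, when $\pa_tp=d(\pa)p$ and $d$ is odd;
\item[(c)] $[P(\id-\phi P^2)^{-1}]$, when $p$ is off-diagonal, $\pa_tp_\alpha=d(\pa)p_\alpha$ and $\pa_tp_\beta=-d(-\pa)p_\beta$.
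\end{enumerate}
\end{corollary}
\begin{proof}
First let $\phi=1$. In case (a) the symbol of $\pa_tg$ is $\sum_id(\ka_i)$, which satisfies (C) and (Z). For the other cases put $f_N=0$ for even $N$, and
\[
f_N=d(\ka_1)-d(-\ka_2)+d(\ka_3)-\cdots+d(\ka_N)\qquad\text{for odd }N.
\]
This satisfies (C), so it is a polynomial in the $\md^a\bs v$. Since $f$ vanishes in even orders, only products with an odd number of factors arise in the subtraction procedure. In case (b) we have $\pa_tv=\la f\ra$. In case (c) the lower blocks of $\pa_tv$ and $\la f\ra$ agree, and the upper block is treated by replacing $d(\ka)$ with $-d(-\ka)$. For general $\phi$, multiply each $k$-factor term by $\phi^{k-1}$ in (a), and by $\phi^{(k-1)/2}$ in (b) and (c).
\end{proof}

These are the potential KdV, modified KdV and NLS hierarchies. For example, take $d=\ka^2$ and $\phi=1$ in (c). The identity $\ka_1^2-\ka_2^2+\ka_3^2-K^2=-2\Lambda_3$ gives $\pa_tv_\alpha=\pa^2v_\alpha-2v_\alpha v_\beta v_\alpha$.

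\section{P\"oppe polynomials and the peak algebra}\label{sec:peak}
We now make Theorem~\ref{thm:main} explicit in $\R\la\Cb\ra_*$. The \emph{weight} of a composition is the sum of its letters. Let $\mathsf a$ and $\mathsf b$ be non-commuting variables, and put
\[
\mathsf c=\mathsf a+\mathsf b,\qquad\mathsf d=\mathsf{ab}+\mathsf{ba},\qquad\mathsf e=\mathsf a-\mathsf b,\qquad\text{so that}\quad\mathsf e^2=\mathsf c^2-2\mathsf d .
\]
Define a linear isomorphism $\Psi\colon\R\la\Cb\ra_*\to\R\la\mathsf a,\mathsf b\ra$ by
\[
\Psi(a_1\cdots a_k)=\mathsf e^{a_1-1}\,\mathsf b\,\mathsf e^{a_2-1}\,\mathsf b\cdots\mathsf b\,\mathsf e^{a_k-1}.
\]
This is the $\mathsf{ab}$-index used to enumerate chains in posets; see Stanley~\cite{St}. Since $\mathsf{eb}+\mathsf{be}+2\mathsf b^2=\mathsf d$, the P\"oppe product takes the form
\begin{equation}\label{eq:d}
\Psi(X*Y)=\Psi(X)\,\mathsf d\,\Psi(Y).
\end{equation}

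\begin{theorem}[All P\"oppe polynomials]\label{thm:peak}
For $X=\sum_wx_w\cdot w\in\R\la\Cb\ra_*$ the following are equivalent.
\begin{enumerate}
\item[(1)] $X$ is a P\"oppe polynomial.
\item[(2)] For all possibly empty compositions $u,u'$ and all $a\geqslant1$, with zero letters omitted,
\begin{equation}\label{eq:DS}
\sum_{j=0}^a(-1)^j\,x_{u\,j\,(a-j)\,u'}=0 .
\end{equation}
\item[(3)] $\Psi(X)$ is a polynomial in $\mathsf c$ and $\mathsf d$.
\end{enumerate}
In weight $n$ these elements form a space whose dimension is the $n$th term of the Fibonacci sequence $1,1,2,3,5,\ldots$. A single composition is a P\"oppe polynomial if and only if it consists of one odd letter.
\end{theorem}
\begin{proof}
Every $M_w$ satisfies (Z) and has bounded degree. By Theorem~\ref{thm:main}, (1) is therefore equivalent to (C). For $a\geqslant1$, the coefficient of $s^a$ in $X(Y,s,-s,Y')$ is
\[
(-1)^a\sum_{u,u'}\Bigl(\sum_{j=0}^a(-1)^jx_{u\,j\,(a-j)\,u'}\Bigr)M_u(Y)M_{u'}(Y'),
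\]
where $M_\emptyset=1$, and the coefficient of $s^0$ is $X(Y,Y')$. The products $M_u(Y)M_{u'}(Y')$ involved are linearly independent once the lists are long enough. Hence (C) is equivalent to (2).

Next let $r_n=\sum2^{k-1}\cdot a_1\cdots a_k$, summed over the compositions of $n$. Then $\Psi(r_n)=(\mathsf e+2\mathsf b)^{n-1}=\mathsf c^{n-1}$. In order $N$ we have
\begin{equation}\label{eq:Q}
1+2\sum_{n\geqslant1}r_nz^n=\prod_{i=1}^N\frac{1+z\ka_i}{1-z\ka_i},
\end{equation}
so $r_n$ satisfies (C) and (Z). It is homogeneous of degree $n$ and equals $\ka_1^n$ in order one. The proof of Theorem~\ref{thm:main}(b) thus applies with $r_n$ in place of $\bs n$, and the products $r_{n_1}*\cdots*r_{n_k}$ form a basis of the P\"oppe polynomials. By \eqref{eq:d},
\begin{equation}\label{eq:cd}
\Psi(r_{n_1}*\cdots*r_{n_k})=\mathsf c^{n_1-1}\,\mathsf d\,\mathsf c^{n_2-1}\,\mathsf d\cdots\mathsf d\,\mathsf c^{n_k-1}.
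\end{equation}
These are precisely the monomials in $\mathsf c$ and $\mathsf d$, so (1) is equivalent to (3). Weight $n$ corresponds to degree $n-1$, with $\deg\mathsf c=1$ and $\deg\mathsf d=2$. This gives the Fibonacci count.

If $X=uabu'$ is a composition with at least two letters, the relation \eqref{eq:DS} for $u$, $a+b$, $u'$ has exactly one non-zero term, and so fails. A single letter $n$ satisfies (C) exactly when $n$ is odd.
\end{proof}

The relations \eqref{eq:DS} are the generalised Dehn--Sommerville relations of Bayer and Billera~\cite{BB}. They are known to be equivalent to (3)~\cite{BK}, and to characterise Stembridge's peak algebra~\cite{S2} among the quasi-symmetric functions; see \cite{BMSW} and \cite[Sec.~1.3]{BHW}. The new statement is their equivalence with (1). Thus \emph{the P\"oppe polynomials are exactly the peak functions without constant term}.

To expand a given element, write $\Psi(X)$ in terms of $\mathsf c$ and $\mathsf d$, and use \eqref{eq:cd} together with the next result. It identifies the $r_n$ with the Riccati densities of Miura, Gardner and Kruskal~\cite{MGK}. Under $\Psi$ it is an instance of the pyramid formula of Ehrenborg and Readdy~\cite{ER}; we give a direct proof.

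\begin{proposition}[Explicit expansions]\label{prop:riccati}
We have $r_1=\bs1$ and $r_{n+1}=\md r_n-\sum_{i=1}^{n-1}r_i*r_{n-i}$, where $\md\bs a=\bs{(a+1)}$.
\end{proposition}
\begin{proof}
Put $R=\sum_nr_nz^n$ and work in order $N$. Let $Q_j$ be the product of the first $j$ factors on the right of \eqref{eq:Q}, and let $Q=Q_N$. Put $T_j=(Q_j-1)(Q/Q_j-1)$, so that $T_0=T_N=0$. Then
\[
4\,R*R=\sum_{j=1}^N\ka_j(T_{j-1}+T_j)=2K(Q+1)-\sum_{j=1}^N\ka_j\Bigl(Q_{j-1}+Q_j+\frac Q{Q_{j-1}}+\frac Q{Q_j}\Bigr).
\]
Since $z\ka_j(Q_{j-1}+Q_j)=Q_j-Q_{j-1}$, the last sum telescopes to $2(Q-1)/z$. Hence $R*R=KR+K-R/z$, and we compare powers of $z$.
\end{proof}

\begin{example}[Old and new expansions]
For odd $n$ we have $\Psi(n)=(\mathsf c^2-2\mathsf d)^{(n-1)/2}$. When $n=5$ this gives
\begin{align*}
5&=r_5-2\cdot(r_3*r_1+r_1*r_3)+4\cdot r_1*r_1*r_1\\
&=\bs5-5\cdot(\bs3*\bs1+\bs2*\bs2+\bs1*\bs3)+10\cdot\bs1*\bs1*\bs1,
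\end{align*}
as found in \cite{M}. For any odd prime $n$, the element $\bs n-n$ is $n$ times an integral element. By Theorem~\ref{thm:main}, every nonlinear coefficient of the $n$th flow is then divisible by $n$. An expansion in even weight comes from $\mathsf c\mathsf e^2=\mathsf c^3-2\mathsf{cd}$, namely
\[
4+2\cdot13=\bs4-4\cdot\bs2*\bs1-2\cdot\bs1*\bs2 .
\]
\end{example}

Finally, let $*_\gamma$ be the product \eqref{eq:poppe} with the coefficient $2$ replaced by $\gamma$, and keep the signature expansions unchanged. The product is associative, since it amounts to replacing $\mathsf d$ by $\mathsf d+(\gamma-2)\mathsf b^2$ in \eqref{eq:d}.

\begin{proposition}[Rigidity of the product]\label{prop:deform}
A letter $n\geqslant2$ is a linear combination of $*_\gamma$-products of signature expansions if and only if $\gamma=2$ and $n$ is odd.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:peak} it suffices to show that an expansion forces $\gamma=2$. We may assume that all its terms have weight $n$. The coefficient of $\bs n$ must be $1$. For $n=2$ there are no other terms and $\bs2\neq2$, so there is no expansion. For $n=3$, the compositions $21$ and $111$ give $6-3\gamma=0$.

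Let $n\geqslant4$, and let $c$ and $c'$ be the coefficients of $\bs{(n-2)}*_\gamma\bs1$ and $\bs{(n-3)}*_\gamma\bs2$. Every other product with two or more factors begins with some $\bs a$ with $a\leqslant n-4$, so its compositions have first letter at most $n-3$. The compositions $(n-1)1$, $(n-2)2$ and $(n-2)11$ therefore give
\[
n+c=0,\qquad\tfrac12n(n-1)+c+c'=0,\qquad n(n-1)+\gamma c+2c'=0 .
\]
Eliminating $c$ and $c'$ leaves $(2-\gamma)n=0$.
\end{proof}

\section{Hierarchy classification}\label{sec:class}
We now vary both the Marchenko equation and the evolution of the data. The matrix size is fixed throughout this section. Let $F(z)=z+\phi_2z^2+\phi_3z^3+\cdots$ be a formal power series, and put
\[
g=[F(P)]=\sum_{N\geqslant1}\phi_N[P^N],\qquad\phi_1=1 .
\]
The data takes values in a space $V$, which is either $M_m(\R)$ or the space of off-diagonal block matrices. In the second case we assume that $F$ is odd. The data evolves by $\pa_tp=L(\pa)p$, where $L(\ka)=\sum_nL_n\ka^n$ is a polynomial whose coefficients are linear maps $V\to V$.

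\begin{definition}[Local pair]
The pair $(F,L)$ is \emph{local} if there is a formal series $\Phi=\sum_{k\geqslant1}\Phi_k$ such that $\pa_tg=\Phi(g,\pa g,\ldots)$ in every degree in $p$, for all $V$-valued exponential sums $p$. Here $\Phi_k$ is a $V$-valued homogeneous polynomial of degree $k$, with constant coefficients, in the matrix entries of $g$ and of finitely many of its derivatives.
\end{definition}

We do not require $\Phi$ to be built from matrix products, or to have finite order. If $F$ converges near $0$, and $g$ solves an autonomous evolution equation with smooth right-hand side for all small data, then Taylor expansion shows that $(F,L)$ is local. The pair $(z,L)$ is local for every $L$.

\begin{theorem}[Classification]\label{thm:class}
Suppose $F\neq z$.
\begin{enumerate}
\item[(a)] Let $V=M_m(\R)$ with $m\geqslant1$. Then $(F,L)$ is local if and only if
\[
L(\ka)A=d(\ka)A+HA-AH
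\]
for an odd scalar polynomial $d$ and a constant matrix $H$, and either $\deg d\leqslant1$ or, for some constant $\phi$,
\[
F=\frac z{1-\phi z}\qquad\text{or}\qquad F=\frac z{1-\phi z^2}.
\]
\item[(b)] Let $V$ be off-diagonal. Suppose $L$ acts on the two blocks by scalar polynomials $d_\alpha$ and $d_\beta$, at least one of which has degree two or more. Then $(F,L)$ is local if and only if $F=z/(1-\phi z^2)$ for some $\phi$, and $d_\beta(\ka)=-d_\alpha(-\ka)$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. For $\tau\in S_N$ write $\Lambda_\tau=\Lambda_N(\ka_{\tau(1)},\ldots,\ka_{\tau(N)})$.

\begin{lemma}[First discrepancy]\label{lem:first}
Suppose $(F,L)$ and $(F^0,L)$ are local and $F-F^0=\delta z^N+O(z^{N+1})$ with $\delta\neq0$. Then for all $A_1,\ldots,A_N\in V$ the rational function
\[
E=\sum_{\tau\in S_N}\frac1{\Lambda_\tau}\Bigl(\sum_{i=1}^NA_{\tau(1)}\cdots\bigl(L(\ka_{\tau(i)})A_{\tau(i)}\bigr)\cdots A_{\tau(N)}-L(K)\bigl(A_{\tau(1)}\cdots A_{\tau(N)}\bigr)\Bigr)
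\]
is a polynomial in $\ka_1,\ldots,\ka_N$.
\end{lemma}
\begin{proof}
Exponential sums realise every finite jet at $x=0$. In degree one the equation therefore gives $\Phi_1=L(\pa)$. In degree $k\geqslant2$ it determines $\Phi_k$ through
\[
\Phi_k(p,\pa p,\ldots)=\phi_k\bigl(\pa_t-L(\pa)\bigr)[P^k]+\text{terms depending only on $\phi_j$ and $\Phi_j$ with $j<k$}.
\]
Hence the two equations satisfy $\Phi_k=\Phi_k^0$ for $k<N$, and
\[
(\Phi_N-\Phi_N^0)(p,\pa p,\ldots)=\delta\bigl(\pa_t-L(\pa)\bigr)[P^N].
\]
Put $p=\sum_{j=1}^N\epsilon_jA_j\mathrm e^{\ka_jx}$ and take the coefficient of $\epsilon_1\cdots\epsilon_N$ at $x=0$. The left side gives a polynomial in the $\ka_j$. By \eqref{eq:exp}, the right side gives $\delta E$.
\end{proof}

For a rational function $h$ with at most a simple pole along $\ka_1+\ka_2=0$, let $\res h$ be the value of $(\ka_1+\ka_2)h$ at $\ka_1=s$, $\ka_2=-s$. Polynomials have zero residue. For a scalar polynomial $d$, put
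\[
\sigma_N=\sum_{\tau\in S_N}\frac1{\Lambda_\tau},\qquad D_N=\sum_{i=1}^Nd(\ka_i)-d(K).
\]
When $m=1$, $L=d$ and all $A_j=1$, we have $E=\sigma_ND_N$.

\begin{lemma}[Residues]\label{lem:res}
We have $\res\sigma_2=2$, and for $N\geqslant3$,
\begin{equation}\label{eq:res}
\res\sigma_N=\sigma_{N-2}(\ka_3,\ldots,\ka_N)\sum_{j=3}^N\frac{4\ka_j}{\ka_j^2-s^2}.
\end{equation}
In particular $\res\sigma_N\neq0$. If $N\geqslant2$ and $\sigma_ND_N$ is a polynomial, then $d$ is odd, and either $N\leqslant3$ or $\deg d\leqslant1$.
\end{lemma}
\begin{proof}
The case $\sigma_2=2/(\ka_1+\ka_2)$ is immediate. For $N\geqslant3$, only orderings in which $\ka_1$ and $\ka_2$ are adjacent contribute to the residue. They arise by inserting this pair into an ordering $y_1,\ldots,y_{N-2}$ of the other variables. Inserting $(s,-s)$ between $y_i$ and $y_{i+1}$ multiplies the term of that ordering by
\begin{equation}\label{eq:gap}
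\frac{y_i+y_{i+1}}{(y_i+s)(y_{i+1}-s)}=\frac1{y_i+s}+\frac1{y_{i+1}-s}.
\end{equation}
The right side also gives the factor at either end, if we omit the term whose variable is missing. Summing over all positions and over the two orders of the pair gives \eqref{eq:res}. Note that $\sigma_{N-2}>0$ for positive arguments.

If $\sigma_ND_N$ is a polynomial, then $D_N(s,-s,\ka_3,\ldots,\ka_N)=0$. Setting every variable to zero gives $d(0)=0$. Setting $\ka_3=\cdots=\ka_N=0$ then shows that $d$ is odd. If $N\geqslant4$, differentiating in $\ka_3$ and $\ka_4$ gives $d''=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The term $HA-AH$ in $L$ contributes $Hg-gH$ to $\pa_tg$ for any $F$, and $d=c\ka$ contributes $c\,\pa g$. With Corollary~\ref{cor:flows}, this shows that all the listed pairs are local. Conversely, suppose that $(F,L)$ is local. Steps 1--3 prove (a), and Step 4 proves (b).

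\emph{Step 1: the form of $L$.} Let $N\geqslant2$ be least with $\phi_N\neq0$, and apply Lemma~\ref{lem:first} with $F^0=z$. The contribution $E_n$ of $L_n\ka^n$ to $E$ is homogeneous of degree $n-N+1$, so each $E_n$ is itself a polynomial. Fix $n$, and write $B=L_nI$, $\Delta=\sum_i\ka_i^n-K^n$ and $\{A,A'\}=AA'+A'A$.

Taking every $A_j=I$ shows that $E_n=\sigma_N\Delta B$ is a polynomial. So either $B=0$ or $\sigma_N\Delta$ is a polynomial. By Lemma~\ref{lem:res}, $B=0$ when $n$ is even.

Next take $A_1=A$ and all other $A_j=I$. An ordering and its reverse have the same denominator, and averaging over the two gives
\[
E_n=\sigma_N(\ka_1^n-K^n)\bigl(L_nA-\tfrac12\{B,A\}\bigr)+\tfrac12\sigma_N\Delta\,\{B,A\}.
\]
The last term is a polynomial. For $n\geqslant1$ the function $\sigma_N(\ka_1^n-K^n)$ has non-zero residue, and hence
\[
L_nA=\tfrac12\{B,A\}\qquad(n\geqslant1).
\]
In particular $L_n=0$ for even $n\geqslant2$.

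For $n=0$ we know that $L_0I=0$. Taking $A_1=A_2=A$ and all other $A_j=I$ gives $E_0=\sigma_N\bigl(\{L_0A,A\}-L_0(A^2)\bigr)$. So $L_0(A^2)=\{L_0A,A\}$ for all $A$, which says that $L_0$ is a Jordan derivation. By Herstein's theorem~\cite{H}, every Jordan derivation of a prime ring of characteristic other than two is a derivation. Linear derivations of a matrix algebra are inner, so $L_0A=HA-AH$ for some $H$.

Now let $n$ be odd. We claim that $B$ is a scalar matrix. If $N=2$, then with $W=A_1A_2-A_2A_1$,
\[
0=\res E_n=s^n\bigl(\{L_nA_1,A_2\}-\{A_1,L_nA_2\}\bigr)=\tfrac12s^n(BW-WB).
\]
Commutators span the traceless matrices, so $B$ is scalar. If $N\geqslant3$, take every $A_j$ equal to one idempotent $\Pi$. Then
\[
(I-\Pi)E_n\Pi=\tfrac12\,h\,(I-\Pi)B\Pi,\qquad h=\sum_{\tau\in S_N}\frac{\ka_{\tau(1)}^n-K^n}{\Lambda_\tau}.
\]
Fix $\ka_3,\ldots,\ka_N>0$ and let $s\to\infty$ in $\res h$. An ordering beginning $(\pm s,\mp s,y,\ldots)$ carries the factor $(\pm s^n-K^n)/(y\mp s)\sim-s^{n-1}$. All other orderings contribute $O(1/s)$. Thus $\res h\sim-2s^{n-1}\sigma_{N-2}\neq0$. It follows that $(I-\Pi)B\Pi=0$ for every idempotent $\Pi$. Every subspace is then invariant under $B$, so $B$ is scalar. This gives the stated form of $L$.

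\emph{Step 2: the coefficients $\phi_2$ and $\phi_3$.} Assume from now on that $\deg d\geqslant3$. Restrict to data that are scalar multiples of $I$, and take one diagonal entry of $\Phi$. This shows that $(F,d)$ is local with $m=1$.

Put $p=\sum_{j=1}^N\epsilon_j\mathrm e^{\ka_jx}$ and take the coefficient of $\epsilon_1\cdots\epsilon_N$ in the equation. For a set $J$ of indices write $K_J=\sum_{j\in J}\ka_j$, and let $\sigma_J$ denote $\sigma_{|J|}$ in the variables $\ka_j$, $j\in J$. We obtain
\begin{equation}\label{eq:part}
\phi_N\sigma_ND_N=\sum_{k\geqslant2}\ \sum_{\{J_1,\ldots,J_k\}}\hat\Phi_k(K_{J_1},\ldots,K_{J_k})\prod_{i=1}^k\phi_{|J_i|}\sigma_{J_i}.
\end{equation}
The inner sum is over set partitions of $\{1,\ldots,N\}$ into $k$ blocks, and $\hat\Phi_k$ is the symmetric polynomial obtained by polarising $\Phi_k$.

For $N=2$ we get $\hat\Phi_2(x,y)=2\phi_2D_2(x,y)/(x+y)$, and so $\hat\Phi_2(0,y)=0$. For $N=3$ evaluate \eqref{eq:part} at $(0,x,y)$. Using $\sigma_3(0,x,y)=4/(xy)$ and $D_3(0,x,y)=D_2(x,y)$, we find
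\begin{equation}\label{eq:three}
\hat\Phi_3(0,x,y)=\frac{4\phi_3}{xy}D_2(x,y)-\phi_2\Bigl(\frac2x+\frac2y\Bigr)\hat\Phi_2(x,y)=\frac{4(\phi_3-\phi_2^2)}{xy}D_2(x,y).
\end{equation}

For $N=4$ put $\ka_3=x$ and $\ka_4=y$, take the residue of \eqref{eq:part}, and let $s\to\infty$. Since $D_4(s,-s,x,y)=D_2(x,y)$, the left side tends to zero by \eqref{eq:res}. On the right, only partitions with $1$ and $2$ in the same block contribute. The two with a block of size three tend to zero, again by \eqref{eq:res}. The partition $\{1,2\},\{3,4\}$ contains the factor $\hat\Phi_2(0,x+y)=0$. The partition $\{1,2\},\{3\},\{4\}$ is the only one left, and it gives $2\phi_2\hat\Phi_3(0,x,y)=0$. As $D_2\neq0$, equation \eqref{eq:three} yields
\[
\phi_2(\phi_3-\phi_2^2)=0 .
\]

\emph{Step 3: the remaining coefficients.} Put $F^0=z/(1-\phi_2z)$ if $\phi_2\neq0$, and $F^0=z/(1-\phi_3z^2)$ otherwise. The scalar pair $(F^0,d)$ is local by Corollary~\ref{cor:flows}, and $F-F^0=O(z^4)$ by Step 2. If $F\neq F^0$, Lemma~\ref{lem:first} shows that $\sigma_ND_N$ is a polynomial for some $N\geqslant4$. Lemma~\ref{lem:res} then gives $\deg d\leqslant1$, a contradiction. This proves (a).

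\emph{Step 4: off-diagonal data.} By symmetry we may assume that $\deg d_\alpha\geqslant2$. Suppose $(F^0,L)$ is local, with $F^0$ odd, and that $F^0$ first differs from $F$ at $z^N$. Then $N\geqslant3$ is odd. Let $T$ be a matrix unit in the lower block. In Lemma~\ref{lem:first} take $A_j=T$ for odd $j$, and $A_j=T^{\mathrm T}$ for even $j$. Only orderings in which odd and even indices alternate give a non-zero product. Hence $E=\tilde\sigma_N\tilde D_NT$, where $\tilde\sigma_N$ is the sum of $1/\Lambda_\tau$ over those orderings, and
\[
\tilde D_N=\sum_{j\text{ odd}}d_\alpha(\ka_j)+\sum_{j\text{ even}}d_\beta(\ka_j)-d_\alpha(K).
\]
At each position of an alternating ordering of the other indices, the pair $1,2$ can be inserted in exactly one of its two orders. Formula \eqref{eq:gap} gives
\[
\res\tilde\sigma_N=\tilde\sigma_{N-2}(\ka_3,\ldots,\ka_N)\sum_{j=3}^N\frac2{\ka_j+(-1)^js}\neq0 .
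\]
So $\tilde D_N$ vanishes when $\ka_1+\ka_2=0$. If $N\geqslant5$, differentiating in $\ka_3$ and $\ka_4$ gives $d_\alpha''=0$, which is excluded. Therefore $N=3$ and $d_\alpha(s)+d_\beta(-s)=0$.

Applying this with $F^0=z$ gives the required relation between $d_\alpha$ and $d_\beta$. Then $F^0=z/(1-\phi_3z^2)$ is local by Corollary~\ref{cor:flows}(c). It agrees with $F$ through $z^3$, so by what we have just shown it equals $F$.
\end{proof}

\section{Semi-additive data and the KP hierarchy}\label{sec:KP}
The locality criterion extends to the setting of \cite{BM2,BM3}. Let $p(y,z)$ be smooth and matrix-valued, and rapidly decaying with all its derivatives on every quadrant $(-\infty,x]^2$. Let $P_{a,b}$ have kernel $(\pa_y^a\pa_z^bp)(y+x,z+x)$, and put $P=P_{0,0}$.

A symbol is now a sequence of polynomials $f_N$ in $N$ pairs $(\ka_i,\lambda_i)$, again with $f_0=0$. The monomial $\prod_i\ka_i^{a_i}\lambda_i^{b_i}$ represents $[P_{a_1,b_1}\cdots P_{a_N,b_N}]$. The integration that gave \eqref{eq:rule} shows that the product is \eqref{eq:star}, with $\lambda_i+\ka_{i+1}$ in place of $\ka_i+\ka_{i+1}$. The data $\sum_jA_j\mathrm e^{\ka_jy+\lambda_jz}$ show, as in Lemma~\ref{lem:calc}, that a symbol is determined by its series. The linear KP flows $\pa_{t_n}p=\bigl(\pa_y^n-(-\pa_z)^n\bigr)p$ multiply symbols by
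\[
\omega_n=\sum_i\bigl(\ka_i^n-(-\lambda_i)^n\bigr),
\]
and $\pa_{t_1}=\pa$. For $g=[P(\id-P)^{-1}]$, the field $\pa^j\pa_{t_n}g$ thus has the symbol $\omega_1^j\omega_n$, where juxtaposition is the ordinary product in each order.

\begin{theorem}[Locality for semi-additive data]\label{thm:KP}
A symbol $f$ is a series in $\omega_1^j\omega_n$, with $j\geqslant0$ and $n\geqslant1$, if and only if for all possibly empty lists of pairs $X$ and $Y$,
\begin{align}
f\bigl(X,(\ka,s),(-s,\lambda),Y\bigr)&=f\bigl(X,(\ka,\lambda),Y\bigr),\label{eq:fuse}\\
f\bigl(X,(s,-s),Y\bigr)&=f(X,Y).\label{eq:del}
\end{align}
The series is unique, and it is finite when the degrees of the $f_N$ are bounded.
\end{theorem}
\begin{proof}
Each $\omega_n$ satisfies both conditions, and hence so does any ordinary product of them. The product $*$ preserves \eqref{eq:fuse}, because the cut between $(\ka,s)$ and $(-s,\lambda)$ has factor zero, and the other cuts keep their factors when these two pairs are merged. It preserves \eqref{eq:del} because the cuts on either side of $(s,-s)$ have factors $\lambda'+s$ and $-s+\ka'$, whose sum is the factor of the cut between $X$ and $Y$. Empty lists are handled as in Theorem~\ref{thm:main}. This proves necessity.

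Conversely, suppose $f$ satisfies both conditions and vanishes in orders below $k$. Then $f_k$ is divisible by $\prod_{i<k}(\lambda_i+\ka_{i+1})\prod_{i\leqslant k}(\ka_i+\lambda_i)$. Put $\xi=\ka+\lambda$. In order one, $\omega_1^j\omega_n$ equals
\[
\xi^j\bigl(\ka^n-(\ka-\xi)^n\bigr)=n\ka^{n-1}\xi^{j+1}+\text{terms of lower degree in }\ka .
\]
These polynomials form a homogeneous basis of $\xi\,\R[\ka,\xi]$. So $f_k$ is, in exactly one way, the order $k$ component of a linear combination of $k$-factor products of the $\omega_1^j\omega_n$. Subtract this combination and repeat. Uniqueness and finiteness follow as in Theorem~\ref{thm:main}.
\end{proof}

In particular, every mixed derivative $\pa_{t_{n_1}}\cdots\pa_{t_{n_r}}g$ is a unique non-commutative polynomial in the $\pa^j\pa_{t_n}g$. The first non-trivial case is the KP equation in the form given in \cite{DMH},
\[
3\omega_2^2=4\omega_1\omega_3-\omega_1^4+6\omega_1(\omega_1*\omega_1)-6(\omega_1*\omega_2-\omega_2*\omega_1).
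\]

The criterion also shows that the linear KP flows are the only possible ones. For a scalar polynomial $d$, the flow $\pa_tp=d(\pa_y,\pa_z)p$ gives $\pa_tg$ the symbol $\sum_id(\ka_i,\lambda_i)$. Condition \eqref{eq:fuse} requires $d(\ka,s)+d(-s,\lambda)=d(\ka,\lambda)$. Setting $s=0$, and separately $\ka=\lambda=0$, gives $d(\ka,\lambda)=d(\ka,0)-d(-\lambda,0)$. Thus $\pa_tg$ is a series in the $\pa^j\pa_{t_n}g$ exactly when the flow is a linear combination of the $\pa_{t_n}$.

\section{Conclusion}\label{sec:conclusion}
Locality of a Hankel or semi-additive series is decided by elementary conditions on its symbol. In the P\"oppe algebra these conditions single out the peak functions. For fields of the form $[F(P)]$, the residues of the symbols leave only the known hierarchies. Our results do not settle the following questions.
\begin{enumerate}
\item[(i)] Theorems~\ref{thm:main}, \ref{thm:peak} and~\ref{thm:KP} concern identities that hold for all matrix sizes. For one fixed size, distinct symbols can define the same series. What is the locality criterion then?
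\item[(ii)] Part (b) of Theorem~\ref{thm:class} assumes a scalar dispersion relation on each block. Does the conclusion persist, up to conjugation terms, for a general dispersive $L$ on off-diagonal data?
\item[(iii)] Which local equations arise when the ansatz may involve the derivatives $P_a$ as well as $P$?
\end{enumerate}

\end{document}
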